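\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\quo}[1]{\lfloor #1\rfloor}
\newcommand{\HM}[1]{H^{\mathrm{Mat}}_{\mathrm{#1}}}

\title{The degeneration scheme of the matrix Painlev\'e systems\\ from a single Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawakami completed the degeneration scheme of the matrix Painlev\'e systems by adding eight linear systems of ramified type and eighteen degenerations, each computed separately.
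We derive the whole scheme from one Lax pair, built from three scalar polynomials.
Its compatibility condition and its local normal forms are computed once, and every degeneration becomes a regular perturbation of the three polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

Each Painlev\'e equation is the compatibility condition of a Lax pair of rank two.
The linear systems involved descend from a Fuchsian system with four singular points by two operations:
singular points merge, or the Hukuhara--Turrittin--Levelt (HTL) canonical form at an irregular point becomes ramified.
Ohyama and Okumura \cite{OO} worked out the resulting diagram.

The matrix Painlev\'e systems are analogues with a four-dimensional phase space.
The sixth of them comes from the Fuchsian system of spectral type $22,22,22,211$ \cite{B,K}.
Kawakami, Nakamura and Sakai \cite{KNS} found its unramified degenerations, and Kawakami \cite{K1} added the ramified ones.
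In \cite{K1} each new spectral type has its own Lax pair.
Each new arrow has its own singular substitution, with poles of order up to fifteen in the small parameter, and these poles must be seen to cancel.
The later treatments known to us, by Bertola, Cafasso and Rubtsov \cite{BCR} and by Bobrova and Sokolov \cite{BS}, also go through the equations one at a time.

Here we attach a linear system to any three polynomials $\sigma,\tau,\varphi$ of degrees at most $3,2,3$.
Its spectral type can be read off from the roots of $\sigma$ and $\tau^2+4\varphi$.
Its deformation is governed by a polynomial differential equation for $(\sigma,\tau,\varphi)$, which stays regular when roots collide.
This has two consequences.
Half of the compatibility condition needs checking only when $\sigma$ is cubic, where it follows by counting degrees.
Also, the degenerations follow from the holomorphic dependence of solutions on initial values.
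What remains to be done case by case is a table of scalar polynomials.

Several ingredients are borrowed.
The shape of our matrix is a block version of the Jacobi--Mumford parametrization \cite{M}.
Its variables are matrix versions of the apparent singularity and its conjugate, used by R.~Fuchs, Garnier and Okamoto (see \cite{Ok}).
The closest work in method is that of Derezi\'nski, Ishkhanyan and Latosi\'nski \cite{DIL}.
They derive the scalar Painlev\'e equations from second order equations given by such triples, with five subcases according to the choice of time.
In rank two, a ramified type and the corresponding unramified type already share one family in \cite{OO}.
For confluence regarded as the reverse of an unfolding, see \cite{Os,H,I}.

Section~\ref{sec:HTL} constructs the linear system and finds its HTL forms.
Section~\ref{sec:Lax} gives the Lax pair and the Hamiltonians, and Section~\ref{sec:deg} the degenerations.
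The appendix compares the Riemann schemes with those of \cite{K1}.

We now state the scheme.
The \emph{weight} of a singular point is its Poincar\'e rank plus one, and the \emph{pattern} is the list of weights.
A star marks the point whose spectral type contains $11$.
The Hamiltonians are recalled in Section~\ref{sec:Lax}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l|l|l}
\text{No.}&\text{pattern}&\text{spectral type}&\text{Hamiltonian}&\text{arrows to}\\ \hline
1&1^*+1+1+1&22,22,22,211&\HM{VI}&2,3\\
2&1^*+2+1&(2)(2),22,211&\HM{V}&4,5,6,8\\
3&2^*+1+1&(2)(11),22,22&\HM{V}&5,7,8\\
4&1^*+3&((2))((2)),211&\HM{IV}&9,11\\
5&3^*+1&((2))((11)),22&\HM{IV}&10,11\\
6&1^*+\frac32+1&(2)_2,22,211&\HM{III(D_6)}&9,10,12\\
7&{\frac32}^*+1+1&(11)_2,22,22&\HM{III(D_6)}&10,13\\
8&2^*+2&(2)(2),(2)(11)&\HM{III(D_6)}&11,12,13\\
9&1^*+\frac52&(((2)))_2,211&\HM{II}&14\\
10&{\frac52}^*+1&(((11)))_2,22&\HM{II}&14\\
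11&4^*&(((2)))(((11)))&\HM{II}&14\\
12&2^*+\frac32&(2)_2,(2)(11)&\HM{III(D_7)}&14,15\\
13&{\frac32}^*+2&(11)_2,(2)(2)&\HM{III(D_7)}&14,15\\
14&{\frac72}^*&(((((11)))))_2&\HM{I}&\\
15&{\frac32}^*+\frac32&(2)_2,(11)_2&\HM{III(D_8)}&
\end{array}
\]
Each arrow either adds two weights, at least one of which is an integer, or lowers an integer weight $m\ge2$ to $m-\frac12$.

\begin{thm}[\cite{K1}; the unramified part is in \cite{K,KNS}]\label{thm:main}
Let the parameters of the Hamiltonians be generic.
\begin{enumerate}
\item[(1)] For each row there is a Lax pair of rank four whose equation in $x$ has the stated spectral type.
Its compatibility condition is the stated Hamiltonian system in $(q_1,p_1,q_2,p_2)$, together with a quadrature for a gauge variable $u$.
\item[(2)] For each arrow there are a Lax pair and a Hamiltonian, holomorphic in a parameter $\varepsilon$ near $0$, which at $\varepsilon=0$ are those of the target.
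For $\varepsilon\ne0$ they are obtained from those of the source, with parameters depending on $\varepsilon$, by changes of $x$ and of the time, a gauge transformation and a canonical transformation.
\end{enumerate}
\end{thm}

We work on dense open subsets of the phase spaces, and canonical transformations are birational, as in \cite{K1}.
The proof uses no result of \cite{K,KNS,K1}.
The Laplace correspondences of \cite[Section~4]{K1} are not part of the scheme and are not discussed.

\section{Linear systems and their HTL canonical forms}\label{sec:HTL}

Scalars are identified with scalar matrices, and a prime denotes $\partial/\partial x$.
For a polynomial $g(x)$, we write $g_j$ for the coefficient of $x^j$.
Fix $\zeta$ with $2\zeta\notin\mathbb Z$ and put, as in \cite{K1},
\[
Q=\begin{pmatrix}q_1&u\\-q_2/u&q_1\end{pmatrix},\qquad
P=\begin{pmatrix}p_1/2&-p_2u\\(p_2q_2-\zeta)/u&p_1/2\end{pmatrix}.
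\]
These are the pairs with $Q_{12}\ne0$ for which $\Lambda:=[P,Q]$ equals $\diag(\zeta,-\zeta)$. They satisfy
\begin{equation}\label{eq:liouville}
\tr(P\,dQ)=p_1dq_1+p_2dq_2-\zeta\,du/u .
\end{equation}

\subsection{The linear system}

\begin{df}
A \emph{datum} is a triple of polynomials $(\sigma,\tau,\varphi)$ of degrees at most $3,2,3$, with $\sigma\neq0$. We put
\[
f=\tau^2+4\varphi,\qquad \mu_\pm=\tfrac12(-\tau\pm\sqrt f),\qquad \eta=-\varphi/\sigma .
\]
We regard $\sigma$ and $f$ as binary quartics, so that $\infty$ is a root of multiplicity $4-\deg\sigma\ge1$ and $4-\deg f$ respectively.
The datum is \emph{nondegenerate} if no point of $\mathbb P^1$ is a multiple root of both.
In that case a multiple root of $\sigma$ is called \emph{ramified} if $f$ vanishes there.
A root of $\sigma$ of multiplicity $m$ has weight $m-\frac12$ if it is ramified, and $m$ otherwise.
The \emph{pattern} of the datum is the list of these weights, with a star at $\infty$.
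\end{df}

The possible patterns are exactly the fifteen in the scheme.
If $\sigma_3=0$, then $\infty$ is unramified when $\tau_2\ne0$, and ramified when $\tau_2=0$, $\varphi_3\ne0$.

We assume throughout that $\sigma(Q)$ is invertible, and put
\[
X=x-Q,\qquad M=\sigma(Q)P,\qquad h=P\sigma(Q)P+\tau(Q)P+\eta(Q).
\]
A matrix polynomial $G=\sum x^jG_j$ can be written uniquely as
\[
G=X\quo{G}+\textstyle\sum Q^jG_j
\]
with $\quo G$ a polynomial. We call the last sum the \emph{remainder} of $G$.
For a scalar polynomial $g$, the remainder of $g$ is $g(Q)$ and that of $\quo g$ is $g'(Q)$.

Our linear system is
\begin{equation}\label{eq:A}
\sigma Y'=AY,\qquad A=\begin{pmatrix}M&X\\C&E\end{pmatrix},\qquad
C=\quo{\varphi-\tau M+\sigma h},\quad E=-M-\tau-\quo\sigma\Lambda .
\end{equation}
The matrix $A$ has degree at most two. In what follows, ``row'' means block row.

\begin{lem}\label{lem:R}
The first row of $R=A^2+\tau A-\varphi$ is $\sigma\cdot(h,-\Lambda)$.
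Moreover, $A$ is the only polynomial matrix with first row $(M,X)$ for which the first row of $R/\sigma$ is independent of $x$.
\end{lem}

\begin{proof}
We have $MX=XM-\sigma(Q)\Lambda$. Hence the first row of $R$ is $\sigma\cdot(k,l)$, with constant matrices $k,l$, if and only if
\[
XC=\varphi-\tau M+\sigma k-M^2,\qquad X(E+M+\tau)=\sigma l+\sigma(Q)\Lambda .
\]
The remainders of the right-hand sides vanish exactly when $k=h$ and $l=-\Lambda$. Their quotients then give \eqref{eq:A}.
\end{proof}

\begin{rem}
A generic Fuchsian system of type $22,22,22,211$ has the form \eqref{eq:A}.
Indeed, put the point of type $211$ at $\infty$, and make its double exponent zero by a scalar gauge transformation.
A constant gauge transformation then brings the first row to the form $(M,X)$.
Choose $\tau,\varphi$ so that $R$ vanishes at the three finite singular points.
The first row of $R$ has degree at most three, so Lemma~\ref{lem:R} applies.
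\end{rem}

\subsection{Riemann schemes and spectral types}

We use the following classical fact. It combines formal block diagonalization with reduction at a nonresonant simple pole \cite[Chapters II and IV]{W}.
Let $\nu=1$ or $\frac12$, and consider
\[
\frac{dY}{d\xi}=\Bigl(\diag(a_+I,\,a_-I)+\frac{N(\xi)}{\xi}\Bigr)Y .
\]
Here $a_\pm$ are scalar Laurent series in $\xi^\nu$, their difference has a pole of order greater than one, and $N$ is a power series in $\xi^\nu$.
Let $\Theta_\pm$ be the diagonal blocks of $N(0)$.
Suppose that neither has two eigenvalues differing by a nonzero element of $\nu\mathbb Z$.
Then the HTL form is $\diag(a_++\Theta_+/\xi,\ a_-+\Theta_-/\xi)$, with all powers $\xi^j$, $j>-1$, omitted.

As in \cite{K1}, gauge transformations by rational powers of $\xi$ are allowed. They shift $\Theta_\pm$ by rational scalars.

\begin{prop}\label{prop:HTL}
For a nondegenerate datum, the HTL forms of \eqref{eq:A} at the multiple roots of $\sigma$ are the polar parts of
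\[
\begin{array}{ll}
\diag\bigl(\mu_+/\sigma,\ \mu_-/\sigma\bigr)\,dx&\text{at a finite root},\\[2pt]
\diag\bigl(\mu_+/\sigma,\ \mu_-/\sigma-\Lambda/x\bigr)\,dx&\text{at $\infty$, if it is unramified $(\sqrt f\sim\tau_2x^2)$},\\[2pt]
\diag\bigl(\mu_+/\sigma-\Lambda/(2x),\ \mu_-/\sigma-\Lambda/(2x)\bigr)\,dx&\text{at $\infty$, if it is ramified}.
\end{array}
\]
At a finite simple root $x_0$, the residue has type $22$ provided $f(x_0)\ne0$.
If $\infty$ is a simple root, the residue there has type $211$ provided $\tau_2/\sigma_3\ne\pm\zeta$.
\end{prop}

\begin{proof}
Let $y,z$ be the two blocks of $Y$, and put $v=\sigma y'=My+Xz$.
The change $(y,z)\mapsto(y,v)$ is holomorphic and invertible at the finite roots of $\sigma$.
Now $\sigma v'$ is the sum of $\sigma z$ and the first block of $A^2Y$, so Lemma~\ref{lem:R} gives
\begin{equation}\label{eq:companion}
y'=\frac v\sigma,\qquad v'=\frac{\varphi y-\tau v}{\sigma}+Uy+Vv,\qquad V=(1-\Lambda)X^{-1},\quad U=h-VM .
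\end{equation}
At a finite simple root the residue is therefore a sum of two copies of a $2\times2$ matrix with eigenvalues $\mu_\pm(x_0)/\sigma'(x_0)$.
If $\sigma_3\neq0$, the residue of \eqref{eq:A} at $\infty$ is $-A_2/\sigma_3$.
This is block triangular, with diagonal blocks $0$ and $\tau_2/\sigma_3+\Lambda$.

At a multiple root, put $y=y_++y_-$ and $v=\mu_+y_++\mu_-y_-$. Then \eqref{eq:companion} becomes
\[
y_\pm'=\frac{\mu_\pm}{\sigma}\,y_\pm\pm(N_+y_++N_-y_-),\qquad N_\pm=\frac{U+\mu_\pm V-\mu_\pm'}{\sqrt f}.
\]
Let $\xi=x-x_0$ or $1/x$. The order of the pole of $(\mu_+-\mu_-)\,dx/\sigma$ is the weight of the root, which exceeds one.

At a finite root, $U$ and $V$ are holomorphic. So $N_\pm$ are holomorphic if the root is unramified.
If it is ramified, then $\pm N_\pm=-1/(4\xi)+O(\xi^{-1/2})$.

At $\infty$ we have $U=O(1)$ and $V=(1-\Lambda)/x+O(x^{-2})$.
In the unramified case $\mu_+=O(x)$ and $\mu_-\sim-\tau_2x^2$. Hence
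\[
N_+=O(x^{-2}),\qquad -N_-=-(\Lambda+1)/x+O(x^{-2}).
\]
In the ramified case $\mu_\pm=\pm\sqrt{\varphi_3}\,x^{3/2}+O(x)$. Hence
\[
\pm N_\pm=-(\Lambda/2+1/4)/x+O(x^{-3/2}).
\]
In every case $N_\pm dx$ has at most a simple pole, and the fact recalled above applies.
The scalars $1$ and $1/4$ are removed by powers of $\xi$.
\end{proof}

Thus the pattern of the datum is the pattern of the system.
At each singular point there are two blocks of size two.
They are scalar (type $2$) except where $\Lambda$ occurs (type $11$).
At a ramified point they are exchanged by $\xi^{1/2}\mapsto-\xi^{1/2}$, which is the meaning of the subscript $2$.
The parentheses in a spectral type count the steps, of size $\nu$, from the leading term to the residue.
So each pattern has the spectral type listed in the scheme.

\section{Lax pairs of the matrix Painlev\'e systems}\label{sec:Lax}

The Hamiltonians to be obtained are the following \cite{K1}:
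\begin{align*}
t(t-1)\HM{VI}&=\tr\bigl[Q(Q-1)(Q-t)P^2+\{(\delta-\Lambda)Q(Q-1)-(2\alpha+\beta+\gamma+\delta)Q(Q-t)\\
&\qquad\quad+\gamma(Q-1)(Q-t)\}P+\alpha(\alpha+\beta)Q\bigr],\\
t\HM{V}&=\tr[P(P+t)Q(Q-1)+\beta PQ+\gamma P-(\alpha+\gamma)tQ],\\
\HM{IV}&=\tr[PQ(P-Q-t)+\beta P+\alpha Q],\\
t\HM{III(D_6)}&=\tr[P^2Q^2-(Q^2-\beta Q-t)P-\alpha Q],\\
t\HM{III(D_7)}&=\tr[P^2Q^2+\alpha PQ+tP+Q],\\
t\HM{III(D_8)}&=\tr[P^2Q^2+PQ-Q-tQ^{-1}],\\
\HM{II}&=\tr[P^2-(Q^2+t)P-\alpha Q],\\
\HM{I}&=\tr[P^2-Q^3-tQ].
\end{align*}

\subsection{One Lax pair for all singularity patterns}

Let the datum depend holomorphically on a time $s$, and let a dot denote $\partial/\partial s$.

\begin{df}
Choose four holomorphic functions $w_0,w_1,\lambda_0,c$ of $s$, called the \emph{controls}, and put
\[
w=\sigma_3x^2+w_1x+w_0,\qquad \lambda=\sigma_3x+\lambda_0,\qquad D=\partial_s+w\,\partial_x .
\]
A family of data, together with its controls, is \emph{admissible} if
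\begin{equation}\label{eq:adm}
D\sigma=(w'+\lambda)\sigma,\qquad (D-\lambda)\tau=\tau_2\sigma,\qquad (D-2\lambda)\varphi=(\varphi_3x+c)\sigma .
\end{equation}
\end{df}

The terms of degree $4,3,4$ in these three equations cancel identically.
So, for given controls, \eqref{eq:adm} is a polynomial system of ordinary differential equations for the eleven coefficients of $(\sigma,\tau,\varphi)$.
Any datum can be taken as its initial value.

For an admissible family, put $\rho=\tau+w$ and $\Gamma=Q(\sigma_3\Lambda+\rho_2)$. Our Lax pair is
\begin{equation}\label{eq:Lax}
\sigma Y'=AY,\qquad DY=BY,\qquad
B=\begin{pmatrix}\Gamma&1\\ \quo{C+\lambda M}&\lambda+\quo{E-w+\Gamma X}\end{pmatrix}.
\end{equation}
In the usual form, the second equation reads $\partial_sY=(B-wA/\sigma)Y$.
The matrix $B$ has degree at most one, and $B'=A_2$.

\begin{prop}\label{prop:Lax}
The pair \eqref{eq:Lax} is compatible if and only if $\dot Q=\partial H/\partial P$ and $\dot P=-\partial H/\partial Q$, where
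\begin{equation}\label{eq:H}
H=H[\sigma,\rho,\eta]=\tr\bigl[\sigma_0P^2+\sigma_1PQP+\sigma_2PQPQ+\sigma_3PQPQ^2+\rho(Q)P+\eta(Q)\bigr]
\end{equation}
and gradients are taken with respect to the trace form.
\end{prop}

\begin{proof}
In this proof $Q,P$ may be arbitrary matrices with $\sigma(Q)$ invertible, and $\Lambda=[P,Q]$.
The first equation of \eqref{eq:adm} says that $[D,\sigma\partial_x]=\lambda\sigma\partial_x$. Compatibility therefore means the vanishing of
\[
F=(D-\lambda)A-\sigma B'+[A,B].
\]

\emph{The first row.} We have
\begin{align*}
F_{11}&=\dot M+[M,\Gamma]+XB_{21}-(C+\lambda M),\\
F_{12}&=-\dot Q+M+X(B_{22}-\lambda)-(E-w+\Gamma X).
\end{align*}
The second row of $B$ is the unique polynomial row that makes these independent of $x$. Taking remainders, we get
\begin{align*}
F_{11}&=\dot M+[M,\Gamma]-\varphi'(Q)+(\tau'-\lambda)(Q)M-\sigma'(Q)h,\\
F_{12}&=-\dot Q+2M+\sigma'(Q)\Lambda+[\Gamma,Q]+\rho(Q).
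\end{align*}
To keep track of the order of factors, represent $Q^iPQ^j$ by $x_1^ix_2^j$, and $Q^iPQ^jPQ^k$ by $x_1^ix_2^jx_3^k$.
For example, $\Lambda$ is represented by $x_2-x_1$. Put $T_{ij}=\sigma'(x_i)+\sigma_3x_i(x_j-x_i)$ and
\begin{align*}
S&=2\sigma(x_1)+(x_2-x_1)T_{12}=2\sigma_0+\sigma_1(x_1+x_2)+2\sigma_2x_1x_2+\sigma_3x_1x_2(x_1+x_2),\\
Z&=T_{21}+\sigma_3x_2(x_3-x_2)=\sigma_1+2\sigma_2x_2+\sigma_3x_2(x_1+x_2+x_3).
\end{align*}
Reading $S$ as linear and $Z$ as quadratic in $P$, we have
\[
\partial H/\partial P=S+\rho(Q),\qquad \partial H/\partial Q=Z+\rho'(Q)P+\rho_2\Lambda+\eta'(Q).
\]
The first expression for $S$ shows that $F_{12}=\partial H/\partial P-\dot Q$.

Suppose that $F_{12}=0$, and sort $F_{11}-\sigma(Q)\dot P$ by degree in $P$.
The part of degree zero is $-(\varphi'+\sigma'\eta)(Q)=\sigma(Q)\eta'(Q)$. By \eqref{eq:adm}, the part of degree one is
\[
(\dot\sigma+\sigma'\rho+\tau'\sigma-\lambda\sigma-\sigma'\tau)(Q)P+\rho_2\sigma(Q)\Lambda=\sigma(Q)\bigl(\rho'(Q)P+\rho_2\Lambda\bigr).
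\]
The part of degree two is
\[
\frac{\sigma(x_2)-\sigma(x_1)}{x_2-x_1}\,S+\sigma_3\sigma(x_1)x_2(x_3-x_2)-\sigma(x_2)T_{12}.
\]
Its three terms come from $\dot M$, from $M\Gamma$, and from $-\Gamma M-\sigma'(Q)h$.
Since $S$ is symmetric, it also equals $2\sigma(x_2)+(x_1-x_2)T_{21}$.
The first term is therefore $\sigma(x_2)T_{12}+\sigma(x_1)T_{21}$, and the sum is $\sigma(x_1)Z$.
Altogether $F_{11}=\sigma(Q)(\dot P+\partial H/\partial Q)$.
So the first row of $F$ vanishes if and only if Hamilton's equations hold.

\emph{The second row.} Assume Hamilton's equations, and use them and \eqref{eq:adm} to eliminate all time derivatives from $F$.
The result is a polynomial in $x$, the coefficients of the datum, the controls, the entries of $Q$ and $P$, and $1/\det\sigma(Q)$.
The datum, the controls, $Q$ and $P$ can be prescribed freely at one instant.
By continuity, it suffices to prove $F=0$ when $\sigma_3\ne0$.

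We compute modulo $\sigma$. The matrix $X$ is invertible, because $\quo\sigma X\equiv-\sigma(Q)$.
By Lemma~\ref{lem:R} the first row of $R$ is zero, and hence so is that of $AR=RA$.
The latter is $X$ times the second row of $R$. Thus $R\equiv0$.
Since $D$ preserves the ideal $(\sigma)$, equations \eqref{eq:adm} give
\[
0\equiv(D-2\lambda)R\equiv FA+AF+\tau F-[R,B]\equiv FA+AF+\tau F .
\]
The first row of the last expression is $X$ times the second row of $F$. So $F$ is divisible by the cubic $\sigma$.
But $\deg F\le3$, and the coefficient of $x^3$ in $F$ is
\[
2\sigma_3A_2-\sigma_3A_2-\sigma_3A_2+[A_2,A_2]=0 .
\]
Therefore $F=0$.
\end{proof}

The function $H$ is invariant under simultaneous conjugation of $Q$ and $P$.
Hence its flow preserves $\Lambda$, and $H$ does not depend on $u$.
By \eqref{eq:liouville}, the flow is Hamilton's system for $(q_1,p_1,q_2,p_2)$, together with the $(1,2)$ entry of $\dot Q=\partial H/\partial P$.
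That entry expresses $\dot u/u$ in terms of $q_i,p_i,s$.

From now on we identify Hamiltonians that differ by a function of the time alone, such as a multiple of $\tr\Lambda^2=2\zeta^2$.

\subsection{The fifteen standard families}\label{sec:std}

In the following \emph{standard families}, $\alpha,\beta,\gamma,\delta$ are constants, $t$ is a function of $s$, and $c=0$.
Family No.~1 is
\begin{gather*}
\sigma=x(x-1)(x-t),\qquad w=x(x-1),\qquad\lambda=x+t-1,\qquad \dot t=t(t-1),\\
\tau=\sigma\cdot\Bigl(\frac{2\alpha+\gamma}{x}-\frac{2\alpha+\beta+\gamma+\delta}{x-1}+\frac{\delta-1}{x-t}\Bigr),\qquad
\varphi=-\alpha(\alpha+\gamma)\,t\,(x-1)(x-t).
\end{gather*}
The others have $\lambda=w/x$ and are listed below. The last column is used in Section~\ref{sec:deg}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|c|c|c|c}
\text{No.}&\sigma&\tau&\varphi&w&\dot t&\\ \hline
2&x^2(1-x)&(\beta+\gamma+1)x^2-(\beta+1)x+t(1-x)&-(\alpha+\gamma)tx(1-x)&\sigma/x&t&\\
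3&x(x-1)&t\sigma+\beta x+\gamma&(\alpha+\gamma)tx\sigma&0&t&\\
4&-x^3&(\beta+1)x^2+tx-1&-\alpha x^2&\sigma/x&1&\tau_0\\
5&x&-x^2-tx+\beta&-\alpha x^2&0&1&\tau_2\\
6&x^2(1-x)&(\alpha-\beta+1)x^2+(\beta-1)x&tx(1-x)&\sigma/x&t&\\
7&x(x-1)&\alpha-\beta x&-tx\sigma&0&t&\\
8&x^2&-x^2+(\beta-1)x+t&\alpha x^3&\sigma/x&t&\tau_2\\
9&x^3&(\alpha-1)x^2&-tx^2-x&\sigma/x&1&\varphi_1\\
10&-x&\alpha&x^3-tx^2&0&1&\varphi_3\\
11&1&-x^2-t&\alpha x&0&1&\tau_2\\
12&x^2&tx^2-\alpha x&x&0&t&\varphi_1\\
13&x^2&-\alpha x-1&-tx^3&0&t&\tau_0\\
14&1&0&x^3+tx&0&1&\varphi_3\\
15&x^2&0&x^3+tx&\sigma/x&t&\varphi_3
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Where $\dot t\ne0$, each family has the pattern of its row in the scheme. Proposition~\ref{prop:HTL} gives its spectral type.

Next we check admissibility. For the families in the table, \eqref{eq:adm} reduces to
\[
\begin{array}{llll}
\dot\sigma=0,&\dot\tau=\tau_2\sigma,&\dot\varphi=\varphi_3x\sigma&\text{if }w=0,\\
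\dot\sigma=0,&\dot\tau=\tau_0\lambda,&\dot\varphi=(\varphi_1x+2\varphi_0)\lambda&\text{if }w=\sigma/x,
\end{array}
\]
and these hold by inspection.
In No.~1 we have $D(x-e)=(x+e-1)(x-e)$ for $e=0,1,t$.
This gives $D\sigma=(w'+\lambda)\sigma$, $(D-\lambda)\frac{\sigma}{x-e}=\sigma$ and $D\varphi=2\lambda\varphi$, as required.

By Proposition~\ref{prop:Lax}, it remains to identify $H[\sigma,\tau+w,-\varphi/\sigma]$ with $\dot t\,\HM{J}$.
We use $\tr PQPQ-\tr P^2Q^2=\frac12\tr\Lambda^2$.
In Nos.~3, 5, 8, 11, 14, 15 the two Hamiltonians agree as they stand.
In Nos.~7, 10, 13 they agree when $\HM{J}$ is evaluated at $(-P,Q)$ in place of $(Q,P)$.

For the other rows we use two substitutions which, like $(-P,Q)$, preserve $\Lambda$ and the symplectic form.
Their effect is read off from \eqref{eq:H}:
\begin{align}
H[\sigma,\rho,\eta]\bigl(Q,\,P+r(Q)\bigr)&=H[\sigma,\ \rho+2\sigma r,\ \eta+\rho r+\sigma r^2],\label{eq:shift}\\
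H[\sigma,\rho,\eta]\bigl(e-Q^{-1},\,QPQ\bigr)&=H\bigl[x^4\sigma(e-\tfrac1x),\ x^2\rho(e-\tfrac1x),\ \eta(e-\tfrac1x)\bigr].\label{eq:inv}
\end{align}
Here $r$ is a rational function, and in \eqref{eq:inv} we assume $\deg\sigma\le2$ and $\sigma(e)=0$.

With $e=1$, formula \eqref{eq:inv} turns the Hamiltonians of Nos.~3, 7 into those of Nos.~2, 6.
With $e=0$, it turns those of Nos.~5, 10 into those of Nos.~4, 9, and $t\HM{III(D_7)}=H[x^2,\alpha x+t,x]$ into that of No.~12.

Finally, $\tr(Q^3P^2-\Lambda Q^2P)=\tr PQPQ^2$ and $\tr\Lambda QP=-\frac12\tr\Lambda^2$. With $\sigma,\rho$ taken from No.~1, it follows that
\[
t(t-1)\HM{VI}=H[\sigma,\ \rho-2\alpha\sigma/x,\ \alpha(\alpha+\beta)x].
\]
Formula \eqref{eq:shift} with $r=\alpha/x$ turns this into $H[\sigma,\rho,\alpha(\alpha+\gamma)t/x]$, the Hamiltonian of No.~1.
\end{proof}

\section{Degenerations}\label{sec:deg}

We first show that every admissible family of nondegenerate data is a standard family in other coordinates.
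To realize an arrow, it will then be enough to perturb a single datum.

\subsection{Reduction to the standard families}

We use three transformations. Their coefficients $a,b,\kappa,k,g_0,g_1$ are functions of $s$, with $a\kappa\neq0$.
\begin{itemize}
\item[(T1)] Put $\tilde x=ax+b$, $d\tilde s=(a/\kappa)\,ds$, $\tilde Q=aQ+b$, $\tilde P=P/a$, and
$(\tilde\sigma,\tilde\tau,\tilde\varphi)(\tilde x)=(\kappa a\sigma,\kappa\tau,\kappa^2\varphi)(x)$.
\item[(T2)] Put $\tilde\varphi=\varphi+k\sigma$.
\item[(T3)] For $g=g_1x+g_0$ with $Dg=\lambda g$, put $\tilde\tau=\tau+2g$, $\tilde\varphi=\varphi-\tau g-g^2$, and $\tilde P=P-(g/\sigma)(Q)$.
\end{itemize}
The equation $Dg=\lambda g$ is a linear differential system for $(g_0,g_1)$, so $g$ can be prescribed at one instant.

\begin{lem}\label{lem:cov}
These transformations take admissible families to admissible families.
They are canonical transformations between the corresponding Hamiltonian systems in $(q_i,p_i)$.
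After $u$ is multiplied by a function of $s$, the corresponding Lax pairs are gauge equivalent.
\end{lem}

\begin{proof}
Transformation (T2) replaces $c$ by $c+\dot k+k(w_1-\lambda_0)$ and leaves $A$, $B$ and the Hamiltonian system unchanged.

For (T1) we have $\tilde\sigma\partial_{\tilde x}=\kappa\sigma\partial_x$. We take $\tilde D=(\kappa/a)D$, that is,
\begin{equation}\label{eq:controls}
\tilde w=\frac\kappa a(aw+\dot ax+\dot b),\qquad \tilde\lambda=\frac{\kappa\lambda+\dot\kappa}{a}.
\end{equation}
Since $(\tilde\sigma_3,\tilde\tau_2,\tilde\varphi_3)=(\kappa\sigma_3/a^2,\ \kappa\tau_2/a^2,\ \kappa^2\varphi_3/a^3)$, equations \eqref{eq:adm} are preserved.
The polynomials $\tilde S(\tilde x_1,\tilde x_2)$ and $\kappa aS(x_1,x_2)$ are symmetric, have degree at most two in each variable, and agree when $x_1=x_2$.
They therefore differ by a multiple of $(x_1-x_2)^2$, which contributes a multiple of $\tr\Lambda^2$ to the Hamiltonian.
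Up to that term, \eqref{eq:controls} gives $\tr(\tilde Pd\tilde Q)-\tilde Hd\tilde s=\tr(PdQ)-Hds$.

For (T3), equations \eqref{eq:adm} are preserved because $\tilde\varphi_3=\varphi_3-\tau_2g_1$.
The condition $Dg=\lambda g$ says that $(g/\sigma)(dx-w\,ds)$ is closed, so locally it equals $d\psi$. By \eqref{eq:shift},
\[
\tr(PdQ)-Hds=\tr(\tilde PdQ)-\tilde Hds+d\tr\psi(Q,s).
\]

For the Lax pairs, put $(y,z)=(\tilde y,\,a\tilde z/\kappa)$ in case (T1), and $(y,z)=e^\psi(\tilde y,\,\tilde z+g_1\tilde y)$ in case (T3).
The new equation in $\tilde x$ has a polynomial matrix with first row $(\tilde M,\tilde X)$.
The matrix $R$ changes by a scalar factor and by conjugation with a block lower triangular matrix, both independent of $x$.
By Lemma~\ref{lem:R}, the new matrix is $\tilde A$.

The new time equation also has a polynomial matrix.
Its first row is $(\tilde\Gamma+c_1+c_2\Lambda,\ 1)$, where $c_1,c_2$ are scalar functions of the time.
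Applying the gauge transformation $\exp\int(c_1+c_2\Lambda)\,d\tilde s$ to both blocks removes $c_1+c_2\Lambda$.
It conjugates $\tilde Q,\tilde P$ by a diagonal matrix, which only rescales $u$.
The first row of $F$ stays independent of $x$ throughout.
As noted in the proof of Proposition~\ref{prop:Lax}, this determines the second row of the time equation, so its matrix is $\tilde B$.
\end{proof}

\begin{prop}\label{prop:normal}
An admissible family of nondegenerate data over a disc $\Delta$ has constant pattern.
Transformations {\rm(T1)--(T3)} defined over $\Delta$ take it to the standard family of that pattern, for suitable constants $\alpha,\beta,\gamma,\delta$.
\end{prop}

\begin{proof}
\emph{The pattern.} By \eqref{eq:adm}, both $\sigma_3$ and $\tau_2$ solve $\dot\chi=(\sigma_2+\lambda_0-2w_1)\chi$.
So each vanishes either identically or nowhere.
The finite roots of $\sigma$ move along integral curves of $D$ and keep their multiplicities.
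None escapes to $\infty$, since either $\sigma_3$ is nowhere zero or $w$ has degree at most one.
Since $(D-2\lambda)f$ is divisible by $\sigma$, the value of $f$ along each root vanishes identically or nowhere.
Hence the pattern is constant.

\emph{Normalization at one instant $s_0$.} Let $x_0$ denote the finite root of $\sigma$ when there is exactly one. Use (T3) to arrange the following:
\[
\begin{array}{ll}
\varphi\text{ vanishes at two distinct finite roots of }\sigma&\text{(Nos.~1, 2, 3, 6, 7)},\\
\varphi(x_0)=\varphi'(x_0)=0&\text{(Nos.~4, 8, 13)},\\
\varphi(x_0)=\varphi_3=0&\text{(Nos.~5, 12)},\\
\varphi(x_0)=\tau_1=0&\text{(No.~10)},\\
\varphi_3=\varphi_2=0&\text{(No.~11)},\\
\tau(x_0)=\tau'(x_0)=0&\text{(No.~9)},\\
\tau=0&\text{(Nos.~14, 15)}.
\end{array}
\]
This is possible because $\tilde\varphi=-(g-\mu_+)(g-\mu_-)$.
To make $\tilde\varphi$ vanish at a point, let $g$ interpolate $\mu_+$ there.
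In the second line $f(x_0)\ne0$, so $\mu_+$ is holomorphic at $x_0$ and $g$ can match its derivative too.
The conditions on $\tilde\varphi_3$ and $\tilde\varphi_2$ determine $g_1$ and then $g_0$, since $\tau_2\ne0$ in those rows.
The conditions on $\tilde\tau=\tau+2g$ are immediate.

Now use (T1) to bring $\sigma$ to its standard form. In No.~1, send the two chosen roots to $1$ and $t$.
If $\sigma$ has at least two distinct finite roots, this determines $a,b,\kappa$ once the roots are labelled.
Otherwise $\sigma=\pm x^m$, and a dilation remains.
It multiplies $\tau_j$ by $a^{m-1-j}$ and $\varphi_j$ by $a^{2m-2-j}$.
Use it to give the coefficient in the last column of the table its listed value $\pm1$. That coefficient is nonzero because of the pattern.
In Nos.~11 and 14 a translation also remains, and we use it to remove $\tau_1$ and $\varphi_2$ respectively.

A unique transformation (T2) now gives $\varphi$ its listed shape.
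The coefficients still free are those expressed by $t,\alpha,\beta,\gamma,\delta$. (In No.~1, $\alpha$ is found from a quadratic equation.)
So we may assume that our datum at $s_0$ is a datum of a standard family.

\emph{Near $s_0$.} By \eqref{eq:controls}, the controls $w_1,w_0,\lambda_0$ of any admissible family become zero under (T1) if
\[
\dot a=2\sigma_3b-aw_1,\qquad \dot b=\sigma_3b^2/a-aw_0,\qquad \dot\kappa=\kappa(\sigma_3b/a-\lambda_0).
\]
Then (T2) with $\dot k=-c$ makes the last control zero. Both can be taken to be the identity at the given instant.
Do this to our family and to the standard family.
The results solve the same autonomous system \eqref{eq:adm} with the same initial value, so they coincide up to a translation of time.
This proves the assertion near $s_0$.

\emph{On all of $\Delta$.} The polynomial $g$ solves a linear system, so (T3) is defined over $\Delta$.
The vanishing conditions displayed above are invariant under (T1) and (T2).
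They therefore hold near $s_0$ for the family transformed by (T3), and hence on $\Delta$.
The normalization then expresses $a,b,\kappa,k,t$ in terms of the roots of $\sigma$ and the coefficients of the datum.
Because the pattern is constant, it divides by, and extracts roots of, only functions that vanish nowhere.
So $a,b,\kappa,k,t$ extend holomorphically to $\Delta$, and the identities they satisfy persist.
\end{proof}

\subsection{Confluence and degeneration of HTL forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Take the standard family of the target, and let $(\sigma,\tau,\varphi)$ be its datum at any instant $s_0$.
We perturb this datum holomorphically in $\varepsilon$, so that for small $\varepsilon\ne0$ it has the pattern of the source.
\begin{enumerate}
\item[(i)] \emph{The arrow lowers a weight by $\frac12$.}
Replace $\varphi$ by $\varphi+\varepsilon$ if the point is finite, and $\tau$ by $\tau+\varepsilon x^2$ if it is $\infty$.
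Then $f$ no longer vanishes at that point.
A second ramified point occurs only in No.~15, and there it stays ramified.
\item[(ii)] \emph{The arrow merges two points, one of which is unstarred and has integer weight $m$.}
If they merge at a finite point $x_0$, replace a factor $(x-x_0)^m$ of $\sigma$ by $(x-x_0-\varepsilon)^m$.
If they merge at $\infty$, multiply $\sigma$ by $(1-\varepsilon x)^m$.
The polynomial $f$ is unchanged, so it does not vanish at the new root.
\item[(iii)] \emph{The arrow merges the starred point with an unstarred point of weight $m-\frac12$.}
In the target, $\tau_2=0$ and $\varphi_3\ne0$. Replace $\tau$ by $\tau+\varepsilon x^2$.
The simple root of $f$ at $\infty$ moves to $x=1/\xi_\varepsilon$, where $\xi_\varepsilon=-\varepsilon^2/(4\varphi_3)+O(\varepsilon^3)$ is holomorphic.
Multiply $\sigma$ by $(1-\xi_\varepsilon x)^m$.
\end{enumerate}
These cases cover all arrows.
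The provisos of Proposition~\ref{prop:HTL} hold for the perturbed datum.
Indeed, $f\ne0$ at each new finite simple root, and $\tau_2/\sigma_3\to\infty$ as $\varepsilon\to0$ if $\infty$ has become simple.

Solve \eqref{eq:adm} with this initial value and with the controls of the target family.
The solution is holomorphic in $(s,\varepsilon)$ and nondegenerate on $\Delta\times\{|\varepsilon|<\varepsilon_0\}$, for some disc $\Delta$ around $s_0$ and some $\varepsilon_0>0$.
The matrices $A,B$ and the Hamiltonian $H$ depend polynomially on the datum, the controls and $1/\det\sigma(Q)$.
They are therefore holomorphic in $\varepsilon$, and at $\varepsilon=0$ they are those of the target.
For $\varepsilon\ne0$, Proposition~\ref{prop:normal} and Lemma~\ref{lem:cov} transform them, over all of $\Delta$, into those of the source.
\end{proof}

\begin{eg}
For the arrow $(((2)))(((11)))\to(((((11)))))_2$, apply (i) at $t=0$. The resulting family is
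\[
\sigma=1,\qquad\tau=\varepsilon(x^2+t),\qquad\varphi=x^3+tx,\qquad
H=\tr\bigl[P^2+\varepsilon(Q^2+t)P-Q^3-tQ\bigr].
\]
This is $\HM{I}$ at $\varepsilon=0$, and is equivalent to $\HM{II}$ otherwise.
Negative powers of $\varepsilon$ appear only when the family is brought to the standard form No.~11.
\end{eg}

\appendix
\section{Data on the ramified systems}

For comparison with \cite[Section~3]{K1}, we write out Proposition~\ref{prop:HTL} for the eight ramified families.
Each entry gives the two diagonal blocks of the HTL form, as coefficients of $dx$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{r|c|c|c}
\text{No.}&x=0&x=1&x=\infty\\ \hline
6&\pm\sqrt t\,x^{-3/2}+\frac{1-\beta}{2x}&0,\ \frac{\alpha}{x-1}&0,\ \frac{\alpha-\beta+1-\Lambda}{x}\\
7&0,\ \frac\alpha x&0,\ \frac{\beta-\alpha}{x-1}&\pm\sqrt{-t}\,x^{-1/2}+\frac{\beta-\Lambda}{2x}\\
9&\pm\sqrt{-1}\,(x^{-5/2}+\frac t2x^{-3/2})+\frac{1-\alpha}{2x}&&0,\ \frac{1-\alpha-\Lambda}{x}\\
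10&0,\ \frac\alpha x&&\pm(x^{1/2}-\frac t2x^{-1/2})+\frac{\alpha-\Lambda}{2x}\\
12&\pm x^{-3/2}+\frac{\alpha}{2x}&&0,\ -t+\frac{\alpha-\Lambda}{x}\\
13&0,\ \frac1{x^2}+\frac\alpha x&&\pm\sqrt{-t}\,x^{-1/2}+\frac{\alpha-\Lambda}{2x}\\
14&&&\pm(x^{3/2}+\frac t2x^{-1/2})-\frac{\Lambda}{2x}\\
15&\pm\sqrt t\,x^{-3/2}&&\pm x^{-1/2}-\frac{\Lambda}{2x}
\end{array}
\]
After a scalar gauge transformation these are the Riemann schemes of \cite{K1}.
The coordinate and the exponents $\theta$ used there are related to ours as follows.
The relations between exponents and parameters of the Hamiltonians are the same as those found in \cite{K1}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|c|l|l}
\text{No.}&\text{coordinate}&\text{parameters}&\zeta\\ \hline
6&1-x&\alpha=\theta^0,\ \beta=1-2\theta_1^\infty&\theta^0+\theta_1^\infty+\theta_2^\infty\\
7&1-x&\alpha=\theta^1,\ \beta=\theta^1-\theta^0&\theta^0+\theta^1+\theta_2^\infty\\
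9&-x&\alpha=1-2\theta_1^\infty&\theta_1^\infty+\theta_2^\infty\\
10&x&\alpha=-\theta^0&\theta^0+\theta_2^\infty\\
12&-tx&\alpha=2\theta_1^\infty&\theta_1^\infty+\theta_2^\infty\\
13&-tx&\alpha=-\theta^0&\theta^0+\theta_2^\infty\\
14,\,15&x&&\theta_2^\infty
\end{array}
\]
In No.~6 the comparison uses our $x$ as the local coordinate at the ramified point.

\end{document}
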